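\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[numbers,square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Sub}{\mathcal{C}_{\ell\circ\F}}
\newcommand{\Lev}{\mathcal{D}_{\ell\circ\F}}

\begin{document}

\title{A short proof of nonparametric risk bounds\\ for time-series forecasting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the risk bound of McDonald, Shalizi
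  and Schervish for forecasting a $\beta$-mixing series under a loss with two
  moments. The proof averages one elementary exponential inequality over the
  levels of the loss and the positions in a block. It needs no relative
  deviation theorem and no growth function for sums, and it improves the
  constants. We also show that the printed theorem needs a correction: its
  subgraph growth function cannot be combined with a normalization that ranges
  over arbitrarily many scales. We prove the bound under each of three
  corrections, and we obtain the high-probability risk bound used in
  applications with the original growth function and a smaller penalty.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A generalization error bound tells a forecaster how far the expected loss of a
fitted model can exceed its loss on the training sample. For time series, such
a bound must cope with dependent observations and with losses that have no
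upper limit. McDonald, Shalizi and Schervish \citep{MSS} address both problems,
assuming only stationarity, $\beta$-mixing and a second moment.

To be concrete, let $\F$ be a class of predictors that use the last $d$
observations. Write $R_n(f)$ for the risk, $\Rh_n(f)$ for the training error and
$Q_d(f)\le M$ for the root mean square of the loss. For a sample of length
$n=2\mu a+d$ with $a>d$, the main theorem of \citep[\S5.2]{MSS} reads
\begin{equation}
  \label{eq:mss}
  \P\left(\sup_{f\in\F}\frac{R_n(f)-\Rh_n(f)}{Q_d(f)}>\epsilon\right)
  \le 8\,G(n,\Sub)\,e^{-\mu\tau(\epsilon)/4}+2\mu\beta_{a-d},
  \qquad 0<\epsilon<\frac{e^{3/2}}{\sqrt2}.
\end{equation}
Here $G(n,\Sub)$ is the growth function of the subgraphs of the losses, and
$\tau(\epsilon)=\exp(W(-2\epsilon^2/e^4)+4)$, with $W$ the Lambert
function.\footnote{The branch $W\le-1$ is meant. On the principal branch
  $\tau(\epsilon)$ would stay above $e^3$ as $\epsilon\to0$, and the bound would
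  fail for a single predictor.}
Their bounds for state-space models follow from \eqref{eq:mss} by truncating the
memory.

Our goal is to prove this result from first principles. The usual route bounds
the deviation of each level set of the loss by the square root of its
probability, and then has to integrate those square roots. We use a bound that
is linear in the probability, with a Chernoff parameter that grows linearly with
the level. Integrating it produces the first two moments of the loss exactly.
One use of Jensen's inequality then deals with both the levels and the
dependence inside a block.

One qualification is unavoidable. Read literally, \eqref{eq:mss} is false, even
for independent data and absolute loss (Proposition~\ref{prop:false}). The
i.i.d.\ argument behind it counts the \emph{level sets} of the losses, and these
are not controlled by the subgraphs. We prove \eqref{eq:mss} with the growth
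function of the level sets, and with $2$ in place of $8$. The same theorem gives
the bound with the subgraph growth function, if either $Q_d(f)$ is replaced by
$M$ or the prefactor counts the scales that $Q_d$ occupies. The version with $M$
is all that the applications in \citep{MSS} use.

Sections~\ref{sec:iid} and~\ref{sec:ts} each prove one short lemma, on
independent data and on mixing respectively. Section~\ref{sec:risk} states and
proves the risk bounds, and Section~\ref{sec:practice} evaluates them in an
example. Section~\ref{sec:properties} explains why the correction is needed, and
Section~\ref{sec:conclusion} concludes.

\subsection{Related work}

The proof in \citep{MSS} combines the blocking method of Yu \citep{Yu}, a
comparison of growth functions for sums over blocks, and an i.i.d.\ inequality
of Cortes, Mansour and Mohri \citep{CMM}. That inequality develops ideas of
Vapnik \citep{Vapnik}, and a detailed treatment is in \citep{CGM}. Its proof
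integrates the relative deviation bound of Anthony and Shawe-Taylor \citep{AST}
over levels, using a split of the range and H\"older's inequality. The relative
deviation bound in turn rests on a lower bound for the chance that a binomial
variable reaches its mean \citep{GM}.

The closest work to ours is by Portier \citep{Portier}, who removes the binomial
estimate by symmetrizing with Jensen's inequality, and who treats $[0,1]$-valued
functions by writing them as integrals of indicators. His proof keeps the
square-root normalization. It therefore needs a convexity lemma and, for the
tail relevant here, a separate argument for sets that miss the sample.
Unbounded losses would still require the integration step, and dependent data a
treatment of block sums. None of these steps appears below. Baraud
\citep{Baraud} also works level by level, to bound expected suprema over bounded
classes, and our complexity measure is a growth-function form of his weak
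VC-major dimension. Eshima, Esposito and Paudice \citep{EEP} obtain one-sided
bounds for unbounded losses in terms of Rademacher complexity, through a new
tensorization inequality.

Our two lemmas are not new. Lemma~\ref{lem:level} is a form of shifted
symmetrization; see Zhivotovskiy and Hanneke \citep{ZH} and, for a similar
two-point calculation, Steinke and Zakynthinou \citep{SZ}. Lemma~\ref{lem:mix}
is the standard decoupling estimate used in \citep{Yu}. Averaging exponential
moments over independent subsequences goes back to Hoeffding
\citep[\S5]{Hoeffding}. What we add is the level-dependent Chernoff parameter
and the single average that combines these ingredients.

\section{Learning theory for i.i.d.\ data}
\label{sec:iid}

We need only one notion of capacity. To avoid questions of measurability, we
take classes of sets and functions to be countable. As usual, the results extend
to any class whose suprema are determined by a countable subclass.

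\begin{definition}[Growth function]
  For a class of sets $\A$, let $G(m,\A)$ be the largest number of distinct
  vectors $(\ind_A(x_1),\ldots,\ind_A(x_m))$, $A\in\A$, over all choices of
  $x_1,\ldots,x_m$.
\end{definition}

This is nondecreasing in $m$. Given a probability law $P$ and $\theta\ge0$, put
\begin{equation}
  \label{eq:psi}
  \psi_\theta(A,x):=(\theta-\theta^2)P(A)-\theta\,\ind_A(x).
\end{equation}
For $\theta\ge1$ this is never positive. The next lemma covers the other values.

\begin{lemma}
  \label{lem:level}
  If $X_1,\ldots,X_\mu$ are i.i.d.\ with law $P$ and $0\le\theta\le1$, then
  \[
    \E\sup_{A\in\A}\exp\Big\{\sum_{j=1}^\mu\psi_\theta(A,X_j)\Big\}\le G(2\mu,\A).
  \]
\end{lemma}

\begin{proof}
  Let $X_1',\ldots,X_\mu'$ be an independent copy of the sample. Since
  $P(A)=\E\ind_A(X_j')$, Jensen's inequality bounds the left side by
  \[
    \E\sup_{A\in\A}\prod_{j=1}^\mu
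    \exp\big\{(\theta-\theta^2)\ind_A(X_j')-\theta\,\ind_A(X_j)\big\}.
  \]
  Exchange $X_j$ and $X_j'$ with probability $1/2$, independently for each $j$.
  This preserves the joint law. Conditionally on the $2\mu$ points before the
  exchange, bound the supremum by a sum over the at most $G(2\mu,\A)$ patterns
  that $\A$ makes on them. For a fixed pattern, the factors are independent. The
  $j$th equals $1$ if neither point is in $A$, and $e^{-\theta^2}$ if both are.
  Otherwise its mean is
  \[
    \tfrac12\big(e^{\theta-\theta^2}+e^{-\theta}\big)
    =e^{-\theta^2/2}\cosh(\theta-\theta^2/2)\le e^{-\theta^2/2}\cosh\theta\le1.
  \]
  So each pattern contributes at most $1$.
\end{proof}

\section{Time series}
\label{sec:ts}

Let $(Y_i)_{i\in\mathbb Z}$ be a strictly stationary sequence in $\R^p$, and
write $Y_{i:j}=(Y_i,\ldots,Y_j)$. The total variation distance between two laws
is the largest difference between the probabilities they give to an event.

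\begin{definition}[$\beta$-mixing]
  The coefficient $\beta_k$ is the total variation distance between the joint
  law of $(Y_{-\infty:0},Y_{k:\infty})$ and the product of its two marginals.
  The sequence is $\beta$-mixing if $\beta_k\to0$.
\end{definition}

The coefficients are nonincreasing in $k$. They measure the cost of treating
well-separated blocks as independent.

\begin{lemma}
  \label{lem:mix}
  Let $U_1,\ldots,U_\mu$ be functions of the observations in successive time
  intervals, each of which begins at least $k$ steps after the previous one
  ends. Then the law of $(U_1,\ldots,U_\mu)$ is within $(\mu-1)\beta_k$ of the
  product of its marginals in total variation.
\end{lemma}

\begin{proof}
  By stationarity and the definition of $\beta_k$, the law of
  $(U_1,\ldots,U_{j+1})$ is within $\beta_k$ of the product of the laws of
  $(U_1,\ldots,U_j)$ and $U_{j+1}$. Taking products with a common law does not
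  increase total variation distance. The claim follows by induction and the
  triangle inequality.
\end{proof}

\section{Risk bounds}
\label{sec:risk}

We now fix the forecasting problem, prove the bound for predictors with fixed
memory, and pass to predictors that use the whole past.

\subsection{Setup and assumptions}

Let $\ell:\R^p\to[0,\infty)$ be the loss, and let each $f\in\F$ predict $Y_i$
from $Y_{i-d:i-1}$. The loss at time $i$ is a function of the window
$Z_i:=Y_{i-d:i}$, namely
\[
  \ell_f(Z_i):=\ell\big(Y_i-f(Y_{i-d:i-1})\big).
\]

\begin{assumption}
  \label{ass:A}
  The sequence $(Y_i)$ is stationary and $\beta$-mixing.
\end{assumption}

All windows then have the same law $P$. We write $Pg$ for $\int g\,dP$.

\begin{definition}[Risk and training error]
  \[
    R_n(f):=\E\,\ell_f(Z_{n+1})=P\ell_f,\qquad
    \Rh_n(f):=\frac1{n-d}\sum_{i=d+1}^n\ell_f(Z_i).
  \]
\end{definition}

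\begin{assumption}
  \label{ass:B}
  For every $f\in\F$, $Q_d(f):=(P\ell_f^2)^{1/2}\le M<\infty$.
\end{assumption}

A predictor with $Q_d(f)=0$ has zero risk, so we discard it. The subgraphs and
the level sets of the losses form the classes
\[
  \Sub:=\big\{\{(z,t):\ell_f(z)\ge t\}:f\in\F\big\},\qquad
  \Lev:=\big\{\{z:\ell_f(z)\ge t\}:f\in\F,\ t>0\big\}.
\]
To treat both at once, call $q:\F\to(0,\infty)$ a \emph{normalization} if
$q\ge Q_d$, and define
\[
  \A_s:=\big\{\{z:\ell_f(z)\ge s\,q(f)\}:f\in\F\big\},\qquad
  \Gamma_q:=\sup_{s>0}G(2\mu,\A_s).
\]

\subsection{Fixed memory}

\begin{theorem}
  \label{thm:main}
  Let Assumptions~\ref{ass:A} and~\ref{ass:B} hold, and let $n=2\mu a+d$ with
  integers $\mu\ge1$ and $a>d$. For every normalization $q$ and every
  $0<\epsilon\le1$,
  \[
    \P\left(\sup_{f\in\F}\frac{R_n(f)-\Rh_n(f)}{q(f)}>\epsilon\right)
    \le2\,\Gamma_q\exp\left\{-\frac{\mu\epsilon^2}{3\log(6/\epsilon)}\right\}
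    +2(\mu-1)\beta_{a-d+1}.
  \]
\end{theorem}

For $\epsilon\ge1$ the event is empty, because $R_n(f)\le Q_d(f)\le q(f)$ and
$\Rh_n(f)\ge0$. Note that the growth function is evaluated at the number of
blocks, $2\mu$, and not at $n$. Three choices of $q$ put the theorem in the form
\eqref{eq:mss}.

\begin{corollary}
  \label{cor:mss}
  Under the conditions of Theorem~\ref{thm:main}, let
  $0<\epsilon\le e^{3/2}/\sqrt2$.
  \begin{enumerate}
  \item[(a)] Inequality \eqref{eq:mss} holds with $2G(n,\Lev)$ in place of
    $8G(n,\Sub)$.
  \item[(b)] Inequality \eqref{eq:mss} holds with $M$ in place of $Q_d(f)$, and
    $2$ in place of $8$.
  \item[(c)] Inequality \eqref{eq:mss} holds with $2N$ in place of $8$, where
    $N$ is the number of values taken by $\lceil\log_{8/7}Q_d(f)\rceil$ on $\F$.
  \end{enumerate}
\end{corollary}

\begin{corollary}
  \label{cor:risk}
  Under the conditions of Theorem~\ref{thm:main}, let
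  $2\mu\beta_{a-d}<\eta\le1$, and put
  \[
    \eta'=\eta-2\mu\beta_{a-d},\qquad
    \mathcal E=\frac{4\log G(n,\Sub)+4\log(8/\eta')}{\mu}.
  \]
  If $\mathcal E\le e^3$, then with probability at least $1-\eta$, for all
  $f\in\F$,
  \[
    R_n(f)\le\Rh_n(f)+M\sqrt{\frac{\mathcal E(4-\log\mathcal E)}2}.
  \]
\end{corollary}

This is the risk bound of \citep[\S5.2]{MSS}, with the same growth function and
with the penalty divided by $e^2$. The condition $\mathcal E\le e^3$ is implicit
there, since the bound is found by solving $\tau(\epsilon)=\mathcal E$ and
$\tau\le e^3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\mathcal G=\{\ell_f/q(f):f\in\F\}$. Every $g\in\mathcal G$ is nonnegative
  and has $Pg^2\le1$, hence $Pg\le1$.

  \emph{Blocking.} Cut $Z_{d+1},\ldots,Z_n$ into $2\mu$ consecutive blocks of
  $a$ windows. The training error is the mean of the averages over the odd
  blocks and over the even blocks. So if $Pg$ exceeds the full average of $g$ by
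  more than $\epsilon$, it exceeds one of these two averages by more than
  $\epsilon$. Block $j$ depends only on $Y_{(j-1)a+1:ja+d}$, and block $j+2$
  begins $a-d+1$ steps after this interval ends. By a union bound and
  Lemma~\ref{lem:mix}, it suffices to prove
  \begin{equation}
    \label{eq:goal}
    \P\Big(\sup_{g\in\mathcal G}\,(Pg-\widehat Pg)>\epsilon\Big)
    \le\Gamma_q\exp\left\{-\frac{\mu\epsilon^2}{3\log(6/\epsilon)}\right\},
    \qquad
    \widehat Pg:=\frac1{\mu a}\sum_{j=1}^\mu\sum_{k=1}^ag(X_{jk}),
  \end{equation}
  when the rows $(X_{j1},\ldots,X_{ja})$ are independent and every entry has law
  $P$. Each column of this array is then an i.i.d.\ sample.

  \emph{Integrating over levels.} Put $\lambda=2\epsilon/3$, and give level
  $s>0$ the parameter $\theta_s=\lambda(s+\frac14)$. We have
  $g(x)=\int_0^\infty\ind\{g(x)\ge s\}\,ds$ and
  $Pg^2=\int_0^\infty2s\,P(g\ge s)\,ds$. Hence \eqref{eq:psi} gives
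  \begin{equation}
    \label{eq:identity}
    \int_0^\infty\psi_{\theta_s}(\{g\ge s\},x)\,\frac{ds}{s+\frac14}
    =\lambda\big(Pg-g(x)\big)-\lambda^2\left(\frac{Pg^2}2+\frac{Pg}4\right)
    \ge\lambda\big(Pg-g(x)\big)-\frac34\lambda^2.
  \end{equation}
  Beyond $K=1/\lambda-\frac14$ we have $\theta_s\ge1$, so the integrand is not
  positive. The inequality therefore remains true when the integral stops at
  $K$. The weight $ds/(s+\frac14)$ gives $(0,K]$ the total mass
  $L=\log(4/\lambda)=\log(6/\epsilon)$.

  \emph{Averaging.} For $0<s\le K$ and $1\le k\le a$, set
  \[
    H_{s,k}:=\sup_{A\in\A_s}\sum_{j=1}^\mu\psi_{\theta_s}(A,X_{jk}),\qquad
    \overline H:=\frac1a\sum_{k=1}^a\frac1L\int_0^KH_{s,k}\,\frac{ds}{s+\frac14}.
  \]
  Lemma~\ref{lem:level} gives $\E e^{H_{s,k}}\le\Gamma_q$. Since $\overline H$ is
  an average of the $H_{s,k}$ under a fixed probability measure, Jensen's
  inequality gives $\E e^{\overline H}\le\Gamma_q$. On the other hand,
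  $\{g\ge s\}\in\A_s$, so summing the truncated form of \eqref{eq:identity} over
  the array shows that
  \[
    \overline H\ge\frac\mu L\Big[\lambda(Pg-\widehat Pg)-\frac34\lambda^2\Big]
    \qquad\text{for every }g\in\mathcal G.
  \]
  On the event in \eqref{eq:goal}, then,
  $\overline H>\mu(\lambda\epsilon-\frac34\lambda^2)/L=\mu\epsilon^2/(3L)$.
  Markov's inequality for $e^{\overline H}$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:mss} and~\ref{cor:risk}]
  The function $h(x)=x(4-\log x)/2$ is increasing on $(0,e^3]$. By the
  definition of $W$, $\tau=\tau(\epsilon)$ is the solution of
  $h(\tau)=\epsilon^2$ in that interval. We may assume $\epsilon\le1$. Then
  $h(\epsilon^2)\ge\epsilon^2$, so $\tau\le\epsilon^2$, and therefore
  $\epsilon^2=h(\tau)\ge\tau\,(2+\log(1/\epsilon))$. Let $r=8/7$. As $3r^2\le4$
  and $6r\le e^2$,
  \begin{equation}
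    \label{eq:compare}
    \frac\tau4\le\frac{(\epsilon/r)^2}{3\log(6r/\epsilon)}
    \le\frac{\epsilon^2}{3\log(6/\epsilon)}.
  \end{equation}
  Since $2\mu\le n$ and $\beta_{a-d+1}\le\beta_{a-d}$, it remains to bound
  $\Gamma_q$.

  For (a), take $q=Q_d$ and note that $\A_s\subseteq\Lev$. For (b), take $q=M$.
  The patterns of $\A_s$ on points $z_j$ are those of $\Sub$ on the points
  $(z_j,sM)$, so $\Gamma_q\le G(n,\Sub)$. For (c), round $Q_d(f)$ up to an
  integer power $q(f)$ of $r$. Applying the argument for (b) to each value of
  $q$ gives $\Gamma_q\le NG(n,\Sub)$. Because $q\le rQ_d$, we can use
  Theorem~\ref{thm:main} at $\epsilon/r$, with the first inequality in
  \eqref{eq:compare}.

  Corollary~\ref{cor:risk} is (b) at $\epsilon=\sqrt{h(\mathcal E)}$, where
  $\tau=\mathcal E$.
\end{proof}

\subsection{Bounds for linear time-invariant systems}

Predictors with growing memory reduce to the previous case as in
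\citep[\S5.3]{MSS}. Suppose that $\ell$ is a norm, with induced matrix norm
$\ell^*$, and that $\E\,\ell(Y_1)<\infty$. Let $f$ predict $Y_i$ by
$\sum_{j=1}^{i-1}b_{ij}Y_j$. Its risk $R_n(f)$ is the expected loss at time
$n+1$, and $\Rh_n(f)$ is its average loss over times $d+1,\ldots,n$. Pair $f$
with a fixed-memory predictor $f'$ of the form $\sum_{k=1}^dc_kY_{i-k}$, set
$c_k=0$ for $k>d$, and define
\[
  \delta_d(f):=\Rh_n(f')-\Rh_n(f)
  +\E[\ell(Y_1)]\sum_{j=1}^n\ell^*(b_{n+1,j}-c_{n+1-j}).
\]

\begin{corollary}
  If the class $\F'$ of the predictors $f'$ satisfies the conditions of
  Theorem~\ref{thm:main}, then that theorem and its two corollaries hold with
  $\Rh_n(f)+\delta_d(f)$ in place of $\Rh_n(f)$. The normalizations and growth
  functions are those of $\F'$.
\end{corollary}

\begin{proof}
  By the triangle inequality and stationarity, $R_n(f)-R_n(f')$ is at most the
  last term of $\delta_d(f)$. Hence
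  $R_n(f)-\Rh_n(f)-\delta_d(f)\le R_n(f')-\Rh_n(f')$.
\end{proof}

For the Kalman filter and its steady-state version, one takes $f'$ to be the
steady-state filter truncated at lag $d$. This gives the approximation term that
arises in the proofs in \citep{MSS}. Its rate of decay is a separate property of
the filter, which we do not revisit.

\section{Bounds in practice}
\label{sec:practice}

The volatility example in \citep[\S6.1]{MSS} takes $\mu=538$,
$M=\sqrt{\pi^2/2}$ and $G(m,\Sub)\le(2em/3)^3$, and sets the mixing term to
zero. At confidence $0.95$, the complexity penalty there is about $13.7$. With
the same inputs, Theorem~\ref{thm:main} with $q=M$ permits $\epsilon=0.59$, for
a penalty of about $1.31$. Most of the gain comes from removing the factor
$e^2$.

\section{Properties of the results}
\label{sec:properties}

Each part of Corollary~\ref{cor:mss} changes one ingredient of \eqref{eq:mss}.
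Some change is necessary.

\begin{proposition}
  \label{prop:false}
  Let the $Y_i$ be i.i.d.\ uniform on $[0,1]$, and take $\ell(y)=|y|$, $d=1$,
  $a=2$ and $n=4\mu+1$. There is a class $\F$ of at most $4^n$ predictors that
  satisfies Assumption~\ref{ass:B}, has $G(n,\Sub)\le2n+1$, and for which,
  almost surely,
  \[
    \sup_{f\in\F}\frac{R_n(f)-\Rh_n(f)}{Q_d(f)}\ge\frac3{16}.
  \]
\end{proposition}

The proof is in Appendix~\ref{app}. At $\epsilon=1/6$, the left side of
\eqref{eq:mss} equals $1$, while the right side tends to $0$ as $\mu\to\infty$.
Any valid replacement for the constant $8$ must be exponentially large in $n$
for this class. Since $N\le4^n$, the prefactor $2N$ in
Corollary~\ref{cor:mss}(c) cannot be reduced to $N^{o(1)}$.

The order of the steps in our proof also matters. The argument in \citep{MSS}
first sums the loss over a block and then compares the sum with a threshold. It
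relies on bounding the growth function of such sums by that of the summands. No
such bound holds in general, a phenomenon noted by Srebro, Alon and Jaakkola
\citep{SAJ}; Appendix~\ref{app} gives an example. We threshold each loss first
and average afterwards, so the question does not arise.

\section{Conclusion}
\label{sec:conclusion}

The fixed-memory risk bound, and with it the bounds for linear filters, follows
from a two-point exponential inequality, the identity \eqref{eq:identity} and
the definition of $\beta$-mixing. The identity also accounts for the shape of
the result. The second moment enters because the Chernoff parameter is linear in
the level. The logarithm, which the Lambert function encodes in
\eqref{eq:mss}, is the total weight of the levels at which that parameter is
below one.

\appendix

\section{Proofs of the counterexamples}
\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:false}]
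  Divide $[0,1]$ into $2n$ cells of equal length. Let $A_1,\ldots,A_J$ list the
  unions of exactly $n$ cells, so that $J\le4^n$, and let $\F$ consist of
  \[
    f_k(y)=4^k\big(1+\ind_{A_k}(y)\big),\qquad k=1,\ldots,J.
  \]
  For every $u$, the value $f_k(u)$ increases with $k$. So, for fixed
  $(u,u_0,t)$, the indicator of $|u_0-f_k(u)|\ge t$ changes at most twice as $k$
  runs from $1$ to $J$. On $n$ such points there are at most $2n$ changes, which
  gives $G(n,\Sub)\le2n+1$.

  The loss at time $i$ is $f_k(Y_{i-1})-Y_i\in[0,2\cdot4^k]$. Thus
  $R_n(f_k)=\frac32\,4^k-\frac12$ and $Q_d(f_k)\le2\cdot4^k$, and
  Assumption~\ref{ass:B} holds with $M=2\cdot4^J$. The sample meets at most $n$
  cells, so some $A_k$ contains no observation. For that $k$ we have
  $\Rh_n(f_k)\le4^k$, and
  \[
    \frac{R_n(f_k)-\Rh_n(f_k)}{Q_d(f_k)}\ge\frac{4^k-1}{4\cdot4^k}\ge\frac3{16}.
    \qedhere
  \]
\end{proof}

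\paragraph{Growth functions of sums.}
Let $S_1,\ldots,S_J$ list the subsets of $\{1,\ldots,\mu\}$. Define nonnegative
functions on $\{0,1,\ldots,\mu\}$ by $h_k(0)=2J-2k$ and
$h_k(i)=2k+\ind_{S_k}(i)$ for $i\ge1$. At every point, $h_k$ is monotone in $k$,
so the subgraphs make at most $m+1$ patterns on $m$ points. Yet the sums
$h_k(0)+h_k(i)=2J+\ind_{S_k}(i)$, compared with the threshold $2J+1$, make all
$2^\mu$ patterns on the $\mu$ blocks $(0,i)$. For $\mu\ge3$ this exceeds the
$2\mu+1$ patterns available to the summands on $2\mu$ points.

\end{document}
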